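\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Optimal learning of thermalization from snapshots\\ of non-equilibrium quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy with which a neural network separates snapshots of a quenched system from thermal snapshots serves as a probe of thermalization. We determine the best achievable accuracy at late times, for every system size and amount of training data. Up to a constant factor in $M$ and an explicit error, $M$ snapshots are worth as much as knowing the phases of all energy levels with population at least $1/M$. An explicit learner reaches this benchmark. No collective measurement on $M$ copies of the state, and no network with $M$ bits of weights, does better. The threshold for learning is thus set by the diagonal entropy. If many eigenstates contribute to each snapshot, the optimal accuracy for a perfectly thermalized system rises from $50\%$ to $1/2+1/(2e)\approx68\%$, and randomizing the hold time removes this false signal. We prove the required spectral condition for the quasi-periodic Bose-Hubbard chain at almost all couplings.
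\end{abstract}

\maketitle

\emph{Introduction.--}
An isolated quantum system remains in a pure state after a quench, even when its local observables have become thermal~\cite{ETH}. Quantum gas microscopes see more than local observables, since each run returns the occupation of every site~\cite{Exp}. Bohrdt \emph{et al.}~\cite{Bohrdt} built a thermalization probe on such snapshots. They train a network to separate snapshots taken at time $t$ from those of the Gibbs state with the same energy and particle number, and read an accuracy near $50\%$ as thermalization. They demonstrated the probe on eight sites and proposed it for systems beyond the reach of numerics. There its output can no longer be checked, and one must know how much of it reflects the physics rather than the network or the amount of data.

Existing theory covers the extremes. With unlimited data and capacity, the optimal accuracy is a total variation distance~\cite{Arnold}, and Bayesian classifiers for fully known random states have been analyzed in detail~\cite{McCarthy}. Without training, equilibration theorems bound the fluctuations of a fixed measurement through the effective dimension $d_{\rm eff}$~\cite{Equil}. Concentration bounds extend such statements to large finite families of tests~\cite{Riddell,Lee}. In between, for random-matrix dynamics an observer ignorant of the Hamiltonian needs exponentially many samples to detect a deviation from equilibrium~\cite{Ududec}. The moments of the temporal ensemble are also known~\cite{Mark24,McGinley}, and $k$ copies are close to the Scrooge ensemble for $k\ll d_{\rm eff}^{1/4}$~\cite{Mok}. To our knowledge, no result gives the accuracy reachable with a given amount of training data.

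Here we determine this learning curve through matching upper and lower bounds. They hold for general finite systems. We apply them to the model of Ref.~\cite{Bohrdt}, the open Bose-Hubbard chain with $L$ sites,
\begin{equation}
\hat H=-J\hat T+\sum_{j=1}^L\Big[\frac U2\hat n_j(\hat n_j-1)+Wh_j\hat n_j\Big],
\label{eq:BH}
\end{equation}
where $\hat T=\sum_{j<L}(\hat a_j^\dagger\hat a_{j+1}+{\rm h.c.})$ and $h_j=\cos(2\pi\beta j+\phi)$. All proofs are given in the supplementary information.

\emph{Learning thermalization.--}
Write the initial state as $\sum_n\sqrt{p_n}\ket n$, where the $\ket n$ are its normalized projections onto the eigenspaces, with distinct energies $E_n$. At time $t$ the state is
\begin{equation}
\ket{\psi_\theta}=\sum_n\sqrt{p_n}\,e^{i\theta_n}\ket n,\qquad\theta_n=-E_nt .
\end{equation}
A measurement $\{\hat\Pi_s\}$, for instance in the Fock basis, returns the snapshot $s$ with probability $P_\theta(s)=\bra{\psi_\theta}\hat\Pi_s\ket{\psi_\theta}$. The reference distribution $q(s)$ may be thermal, but is arbitrary in what follows. A classifier assigns the label \emph{dynamics} with probability $f(s)$. On a balanced test set its accuracy is
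\begin{equation}
\tfrac12+\tfrac12\sum_sf(s)\,[P_\theta(s)-q(s)].
\label{eq:acc}
\end{equation}
The maximum over $f$ is $\frac12+\frac12\TV(P_\theta,q)$, with $\TV(P,q)=\frac12\sum_s|P(s)-q(s)|$.

We average over independent uniform phases $\theta_n$ and denote this average by $\E$. It describes two situations exactly.

\emph{(a) Late times.} The time is uniform in $[0,\tau]$ with $\tau\to\infty$, and the spectrum is \emph{nonresonant}: no nonzero integer vector satisfies $\sum_nm_n=\sum_nm_nE_n=0$. Theorem~\ref{thm:BH} below establishes this for Eq.~\eqref{eq:BH}.

\emph{(b) Fixed time.} The spectrum is arbitrary and $t>0$ is fixed, but each level carries an unknown independent shift, uniform in $[-\pi/t,\pi/t]$. The Hamiltonian is then known up to a perturbation, in general nonlocal, of norm at most $\pi/t$.

The learner may know the eigenvectors, the populations $p_n$ and $q$, so thermal training data are free. We compare the best average accuracy under three different resources:
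\begin{itemize}
\item $\A_{\rm snap}(M)$: the learner is trained on $M$ snapshots drawn from $P_\theta$, as in Ref.~\cite{Bohrdt}.
\item $\A_{\rm copy}(M)$: the learner may perform any collective measurement on $\ket{\psi_\theta}^{\otimes M}$.
\item $\A_{\rm size}(M)$: the learner knows $\theta$, but must choose from a family of at most $2^M$ classifiers fixed in advance, such as a network with $M$ bits of weights.
\end{itemize}
In each case the classifier is tested on a fresh snapshot.

As a benchmark, consider an observer who is told the phases of a set $I$ of levels and nothing else. This observer assigns the state
\begin{equation}
\hat\rho^I_\theta=\ket u\bra u+\sum_{n\notin I}p_n\ket n\bra n,\quad
\ket u=\sum_{n\in I}\sqrt{p_n}e^{i\theta_n}\ket n ,
\end{equation}
with snapshot distribution $P^I_\theta$, and reaches the accuracy
\begin{equation}
\B_I=\tfrac12+\tfrac12\,\E\,\TV(P^I_\theta,q).
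\end{equation}
For real $M>0$ let $I_M=\{n:p_n\ge1/M\}$, and set
\begin{equation}
\B(M)=\B_{I_M},\qquad w(M)=\sum_{n\in I_M}p_n .
\end{equation}
The benchmark starts at $\B_0=\frac12+\frac12\TV(\omega,q)$, where $\omega=\E P_\theta$ is the snapshot distribution of the diagonal ensemble. It ends at the Bayes accuracy $\B_\infty=\frac12+\frac12\E\,\TV(P_\theta,q)$. Our main result is that it determines all three optima.

\begin{theorem}\label{thm:main}
For all populations, measurements and references, and all integers $M\ge1$ and $K\ge2$, each of $\A_{\rm snap}$, $\A_{\rm copy}$ and $\A_{\rm size}$ satisfies
\begin{equation}
\B(M/K)-\epsilon_K\le\A(M)\le\B(KM)+K^{-1/2},
\label{eq:main}
\end{equation}
where $\epsilon_K=\pi/K+\sqrt{\ln K/(8K)}$.
\end{theorem}

The errors do not depend on the system size or the Hamiltonian. The lower bound is reached by an explicit learner, which guesses the phases in $I_{M/K}$ on a grid and keeps the guess with the best training accuracy. Quantum memory therefore offers little for this task: $K^2M$ ordinary snapshots match any strategy on $M$ copies to within $\epsilon_K+K^{-1/2}$.

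\emph{Learning threshold.--}
The benchmark changes only where the population does. For $M\le M'$,
\begin{equation}
0\le\B(M')-\B(M)\le\sqrt{w(M')-w(M)} .
\label{eq:cont}
\end{equation}
The gap in Eq.~\eqref{eq:main} is thus small whenever $K$ is large and $w(KM)-w(M/K)$ is small. The integral of this difference over $\ln M$ equals $2\ln K$. It can therefore exceed $\delta$ only on a set of $\ln M$ of total length at most $2\ln K/\delta$, whatever the system size.

\begin{corollary}\label{cor:thr}
Suppose that $-(\ln p_n)/L$, with $n$ drawn from $p$, converges in probability to $s_{\rm d}$ as $L\to\infty$. For $M=\lceil e^{\kappa L}\rceil$ with $\kappa>0$, all three accuracies obey $\A(M)-\B_0\to0$ if $\kappa<s_{\rm d}$, and $\A(M)-\B_\infty\to0$ if $\kappa>s_{\rm d}$.
\end{corollary}

Here $s_{\rm d}$ is the density of the diagonal entropy $-\sum_np_n\ln p_n$~\cite{Polkovnikov}, which thereby acquires an operational meaning. Below the threshold, the best learner can do no better than if the state were the diagonal ensemble. Above it, the learner does as well as if it knew the wave function. The threshold is the same for every measurement basis.

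At finite size the first regime admits a sharp bound.

\begin{corollary}\label{cor:ret}
With $R=\sum_np_n^2=1/d_{\rm eff}$,
\begin{equation}
\B_0\le\A_{\rm snap}(M)\le\A_{\rm copy}(M)\le\B_0+\tfrac12MR .
\label{eq:ret}
\end{equation}
The constant $\frac12$ cannot be improved.
\end{corollary}

Equilibration thus survives arbitrary training on $M\ll d_{\rm eff}$ copies. For a Fock initial state, $R$ is the time-averaged probability of observing the initial configuration. In situation (a), $MR$ is then the expected number of training snapshots that show this configuration, so the bound involves only a measurable quantity. For almost all local extensive qubit Hamiltonians and typical high-temperature product states, Ref.~\cite{Lee} proves that the spectrum is nonresonant and that $R$ is exponentially small. In these systems, exponentially many copies are provably needed to exceed $\B_0$ by a fixed amount.

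\emph{Universal learning curve.--}
For a measurement in an orthonormal basis $\ket s$, the benchmark can be evaluated. The probabilities $P_\theta(s)$ form a speckle pattern around $\omega(s)$, which has Porter-Thomas statistics when many eigenstates contribute to each $s$~\cite{Mark23,Mark24}. We measure the deviation from this limit by
\begin{equation}
\eta=\sum_s\Big(\sum_np_n^2\,|\langle s|n\rangle|^4\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:curve}
For every $M>0$ and every reference $q$,
\begin{equation}
-\frac\eta2\le\B(M)-\frac12-\frac{w(M)}{2e}\le\frac{\eta+\TV(\omega,q)}2 .
\label{eq:curve}
\end{equation}
\end{theorem}

Consider a system that thermalizes perfectly, in the sense that $\omega=q$, and has small $\eta$. Its learning curve is $\frac12+w(M)/(2e)$, a rescaled distribution function of the energy populations. It saturates at $\frac12+\frac1{2e}\approx0.684$, and for small $\eta$ no choice of reference brings the plateau lower. At a single time and disorder realization, a high accuracy is therefore not by itself evidence against thermalization.

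This suggests a simple change to the protocol. If an independent late hold time is drawn for every shot, in training and in testing, the snapshots follow $\omega$. No learner can then exceed $\B_0$, which equals $\frac12$ exactly when the diagonal ensemble and the reference give the same snapshots. Equation~\eqref{eq:ret} states when the original protocol obeys the same limit.

\emph{Bose-Hubbard chain.--}
Nonresonance was recently proved for generic local qubit Hamiltonians, with all local couplings free to vary~\cite{Lee}. That result does not cover Eq.~\eqref{eq:BH}, which has only three dimensionless parameters at given $\beta$.

\begin{theorem}\label{thm:BH}
Let $L\ge2$, fix the particle number $N\ge1$, and suppose that $e^{2\pi i\beta}$ is not a root of a nonzero integer polynomial of degree less than $L$. Then for almost all $(U/J,W/J,\phi)$ the spectrum of Eq.~\eqref{eq:BH} is nondegenerate and nonresonant.
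\end{theorem}

For the golden mean the hypothesis holds at every $L$, by the Gelfond-Schneider theorem. For the value $\beta=1/1.618=500/809$ of Ref.~\cite{Bohrdt} it holds for $L\le808$, because $809$ is prime. The results above thus apply to this model at weak and strong disorder alike.

For the quench from one atom per site we can also bound the threshold. Let $\beta_{\rm eff}$ and $S_{\rm th}$ be the inverse temperature and entropy of the Gibbs state with the same energy and particle number. For all $k,b>0$,
\begin{equation}
\begin{split}
\ln M&\ge S_{\rm th}+2k|\beta_{\rm eff}J|\sqrt{L-1}+b\\
&\Longrightarrow\quad w(M)\ge1-k^{-2}-e^{-b}.
\end{split}
\label{eq:Sth}
\end{equation}
At bounded $\beta_{\rm eff}J$, therefore, $e^{S_{\rm th}+O(\sqrt L)}$ snapshots suffice to approach $\B_\infty$ within any fixed tolerance.

\emph{Summary and Outlook.--}
We have determined the optimal performance of the probe of Ref.~\cite{Bohrdt} as a function of training data and network size. The accuracy consists of a part $\B_0$, which compares the diagonal ensemble with the reference, and a speckle part that appears at the diagonal entropy. Random hold times isolate the first.

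The results have limits. Our learner is optimal in samples but not computationally efficient. We have not proved that $R$ and $\eta$ are exponentially small for the Mott state, although this is expected for chaotic dynamics. The upper bounds also require situation (a) or (b). With an exactly known spectrum and a finite window, a number of snapshots logarithmic in $\tau$ already suffices, as shown in the supplementary information. Finally, Ref.~\cite{Bohrdt} averages over disorder realizations, and pooling them suppresses speckle. Theorem~\ref{thm:main} covers pooled data with independent phases, but Theorem~\ref{thm:curve} does not, so our results do not conflict with the accuracies reported there. An open question is which part of the learning curve efficient algorithms can reach.

\clearpage
\section*{Supplementary information}

We use two standard facts~\cite{BLM}. First, if $\hat\Delta$ is Hermitian and traceless and $0\le\hat F\le1$, then ${\rm tr}\,\hat F\hat\Delta\le\frac12\|\hat\Delta\|_1$. Second, if random variables $X_1,\dots,X_k$ satisfy $\E e^{\lambda X_i}\le e^{\lambda^2v/2}$ for all $\lambda>0$, then
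\begin{equation}
\E\max_iX_i\le\sqrt{2v\ln k}.
\label{eq:max}
\end{equation}
We write $P(f)=\sum_sf(s)P(s)$ and $w_I=\sum_{n\in I}p_n$. The measurement may be any finite POVM unless stated otherwise. This includes data pooled over $N_r$ realizations, which arise from measuring $1\otimes\hat\Pi_s$ on $N_r^{-1/2}\sum_r\ket r\ket{\psi^{(r)}_\theta}$.

\section{Random phases and the benchmark}

The accuracy of each of our learners is a continuous function of $\theta$, invariant under a common shift of all phases. Such a function is a uniform limit of combinations of $e^{im\cdot\theta}$ with $\sum_nm_n=0$. For a nonresonant spectrum, every such term with $m\neq0$ has zero time average. The time average in situation (a) therefore equals $\E$. In situation (b) the phases are uniform by construction.

The state $\hat\rho^I_\theta$ is the average of $\ket{\psi_\theta}\bra{\psi_\theta}$ over the phases outside $I$. For $I\subset I'$, convexity of $\TV$ thus gives $\B_I\le\B_{I'}$. Let $\ket v$ be the part of $\ket{\psi_\theta}$ on $I'\setminus I$, with squared norm $\delta$. Then
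\[
\hat\rho^{I'}_\theta-\hat\rho^I_\theta=\ket u\bra v+\ket v\bra u+\ket v\bra v-\sum_{n\in I'\setminus I}p_n\ket n\bra n .
\]
Half of the trace norm of this operator is at most $\sqrt{w_I\delta}+\delta\le2\sqrt\delta$. Hence $\B_{I'}-\B_I\le\sqrt\delta$, which is Eq.~\eqref{eq:cont}.

\section{Learning thermalization}

The next three subsections prove Theorem~\ref{thm:main}. Since $\A_{\rm snap}\le\A_{\rm copy}$, we need lower bounds on $\A_{\rm snap}$ and $\A_{\rm size}$, and upper bounds on $\A_{\rm copy}$ and $\A_{\rm size}$.

\subsection{Training on snapshots}

The construction follows the usual covering approach to density estimation~\cite{DL}. Take $I=I_{M/K}$, so that $|I|\le M/K$. For each assignment $\vartheta$ of multiples of $2\pi/K$ to the phases in $I$, let $f_\vartheta$ be the indicator of $\{s:P^I_\vartheta(s)>q(s)\}$. These classifiers form a family $\F$ with $|\F|\le K^{M/K}\le2^M$.

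Let $\vartheta$ be the grid point nearest to the true phases in $I$. The corresponding vectors $\ket u$ differ in norm by at most $\pi/K$, so $\TV(P^I_\theta,P^I_\vartheta)\le\pi/K$. Therefore
\[
P^I_\theta(f_\vartheta)-q(f_\vartheta)\ge\TV(P^I_\theta,q)-2\pi/K .
\]
As $f_\vartheta$ depends only on the phases in $I$, we have $\E P_\theta(f_\vartheta)=\E P^I_\theta(f_\vartheta)$. The best member of $\F$ thus has average accuracy at least $\B(M/K)-\pi/K$. This bounds $\A_{\rm size}$ from below.

Now let $\tilde P$ be the empirical distribution of $M$ snapshots, and let $\tilde f$ maximize $\tilde P(f)-q(f)$ over $\F$. If $f_*$ is the best member for the true $\theta$, then
\[
P_\theta(\tilde f)-q(\tilde f)\ge\tilde P(f_*)-q(f_*)-\max_{f\in\F}[\tilde P(f)-P_\theta(f)].
\]
The mean of $\tilde P(f_*)$ over the data is $P_\theta(f_*)$. By Hoeffding's lemma, Eq.~\eqref{eq:max} applies to the last term with $v=1/(4M)$. Training therefore loses at most
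\begin{equation}
\sqrt{\ln|\F|/(8M)}
\label{eq:erm}
\end{equation}
in accuracy. This is at most $\sqrt{\ln K/(8K)}$, which proves the lower bound for $\A_{\rm snap}$.

\subsection{Training on quantum copies}

The following lemma is the main step. Its case $I=\emptyset$ is an analogue of the measure-and-prepare bounds for Haar-random states and for multiple phase estimation~\cite{Cloning}.

\begin{lemma}\label{lem:copy}
For any set $I$ of levels,
\[
\A_{\rm copy}(M)\le\B_I+\tfrac12\big(C+\sqrt{w_IC}\big),
\]
where $C=\sum_{n\notin I}p_n[1-(1-p_n)^M]$.
\end{lemma}

\begin{proof}
Let the learner measure the POVM $\{\hat V_y^\dagger\hat V_y\}$ and output $f_y$ on outcome $y$. Fix the phases in $I$, and let $\E'$ average over the remaining variables $z_n=e^{i\theta_n}$. The vector $\alpha_y=\hat V_y\ket{\psi_\theta}^{\otimes M}$ is a polynomial in these $z_n$, and $\|\alpha_y\|^2$ is the probability of $y$. For vector-valued functions write $(\alpha,\alpha')=\E'\langle\alpha|\alpha'\rangle$. Define $N_y=(\alpha_y,\alpha_y)$, so that $\sum_yN_y=1$, and
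\[
\hat\Delta_y=\E'\big[\|\alpha_y\|^2\big(\ket{\psi_\theta}\bra{\psi_\theta}-\hat\rho^I_\theta\big)\big].
\]
This operator is traceless. Hence
\begin{multline}
\E'\sum_y\|\alpha_y\|^2[P_\theta(f_y)-q(f_y)]\\
\le\TV(P^I_\theta,q)+\tfrac12\sum_y\|\hat\Delta_y\|_1 .
\label{eq:split}
\end{multline}

Fix $y$ and drop the index on $\alpha$. For $n\notin I$, split $\bar z_n\alpha=r_n+v_n$ with
\[
r_n=\bar z_n\,\alpha|_{z_n=0},\qquad v_n=\bar z_n\big(\alpha-\alpha|_{z_n=0}\big).
\]
Every monomial of $r_n$ has degree $-1$ in $z_n$ and nonnegative degree in the other variables. The monomials of $\alpha$ and of all $v_m$ have only nonnegative degrees. Thus $r_n$ is orthogonal to $\alpha$, to every $v_m$, and to $r_m$ for $m\ne n$. For distinct $m,n\notin I$ we obtain
\[
\E'\big[\|\alpha\|^2z_m\bar z_n\big]=(v_m,v_n),\qquad
\E'\big[\|\alpha\|^2\bar z_n\big]=(\alpha,v_n).
\]

Set $c_y=\sum_{n\notin I}p_n(v_n,v_n)$, and decompose $\hat\Delta_y$ into blocks according to $I$ and its complement.
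\begin{itemize}
\item The block within $I$ vanishes.
\item The block outside $I$ is $\Gamma-{\rm diag}\,\Gamma$, with $\Gamma_{mn}=\sqrt{p_mp_n}\,(v_m,v_n)$. Both terms are positive semidefinite with trace $c_y$.
\item The two remaining blocks sum to $\ket u\bra\xi+\ket\xi\bra u$, where $\langle\xi|n\rangle=\sqrt{p_n}\,(\alpha,v_n)$ for $n\notin I$. By Cauchy-Schwarz, $\|\xi\|^2\le N_yc_y$.
\end{itemize}
It follows that $\frac12\|\hat\Delta_y\|_1\le c_y+\sqrt{w_IN_yc_y}$.

Setting $z_n=0$ amounts to applying the projector $(1-\ket n\bra n)^{\otimes M}$ to $\ket{\psi_\theta}^{\otimes M}$. Completeness of the POVM therefore gives $\sum_y(v_n,v_n)=1-(1-p_n)^M$, and so $\sum_yc_y=C$. A second use of Cauchy-Schwarz bounds the last term of Eq.~\eqref{eq:split} by $C+\sqrt{w_IC}$. Averaging over the phases in $I$ and using Eq.~\eqref{eq:acc} completes the proof.
\end{proof}

For $I=I_{KM}$ we have $C\le M\sum_{n\notin I}p_n^2\le1/K$. This gives the upper bound of Theorem~\ref{thm:main} for $\A_{\rm copy}$.

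\subsection{Networks of finite size}

Concentration in the phases combined with a union bound has been used for equilibration and for circuit complexity~\cite{Riddell,Lee}. We apply it only to the weakly populated levels.

The uniform measure on $\mathbb R/2\pi\mathbb Z$ obeys the logarithmic Sobolev inequality ${\rm Ent}(g^2)\le2\E(g')^2$~\cite{Weissler}. By tensorization and Herbst's argument~\cite{BLM}, a smooth function on a torus with $|\nabla g|^2\le v$ then satisfies $\E e^{\lambda(g-\E g)}\le e^{\lambda^2v/2}$.

Take $I=I_{KM}$ and fix the phases in $I$. For a classifier $f$, let $\hat F=\sum_sf(s)\hat\Pi_s-\frac12$, so that $\|\hat F\|\le\frac12$. Then $|\partial_{\theta_n}P_\theta(f)|\le2\sqrt{p_n}\,|\bra n\hat F\ket{\psi_\theta}|$, and
\[
\sum_{n\notin I}|\partial_{\theta_n}P_\theta(f)|^2\le\frac4{KM}\|\hat F\psi_\theta\|^2\le\frac1{KM}.
\]
The mean of $P_\theta(f)$ over the remaining phases is $P^I_\theta(f)$. For $|\F|\le2^M$, Eq.~\eqref{eq:max} gives
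\[
\E\max_{f\in\F}[P_\theta(f)-P^I_\theta(f)]\le\sqrt{2\ln2/K}.
\]
Since $P^I_\theta(f)-q(f)\le\TV(P^I_\theta,q)$ for every $f$, we conclude that $\A_{\rm size}(M)\le\B(KM)+K^{-1/2}$. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Learning threshold}

\subsection{Proof of the corollaries}

All three accuracies lie between $\B_0$ and $\B_\infty$. Indeed, the indicator of $\{\omega>q\}$ reaches $\B_0$ without data, and no classifier exceeds the Bayes accuracy.

For Corollary~\ref{cor:thr}, fix $K$. If $\kappa<s_{\rm d}$ then $w(KM)\to0$, and if $\kappa>s_{\rm d}$ then $w(M/K)\to1$. Apply Eqs.~\eqref{eq:main} and \eqref{eq:cont}, and then let $K\to\infty$.

Equation~\eqref{eq:ret} is Lemma~\ref{lem:copy} with $I=\emptyset$ and $C\le MR$. To see that it is sharp, take $d$ equally populated levels, measure in their Fourier basis, and let $q=\omega=1/d$. Then $R=1/d$ and $\B_0=\frac12$. Expanding in the phases gives ${\rm Var}\,P_\theta(s)=d^{-2}-d^{-3}$ and $\E P_\theta(s)^3\le6d^{-3}$.

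Let the learner answer \emph{dynamics} exactly for the snapshots seen in training. A snapshot of probability $P$ is seen with probability $MP-\varrho$, where $0\le\varrho\le M^2P^2/2$. The accuracy thus exceeds $\frac12$ by at least
\[
\frac12\sum_s\Big[M\,{\rm Var}P_\theta(s)-\frac{M^2}2\E P_\theta(s)^3\Big]
\ge\frac{M}{2d}\Big(1-\frac{3M+1}d\Big).
\]
For $M\ll d$ this matches Eq.~\eqref{eq:ret}.

\subsection{Thermal entropy bound}

Each of the $2(L-1)$ possible hops out of the Mott state has amplitude $\sqrt2J$ and leads to a different configuration. The energy variance is therefore $\sigma^2=4J^2(L-1)$. Let $\bar E$ be the mean energy. By Chebyshev's inequality, the levels with $|E_n-\bar E|>k\sigma$ have total population at most $k^{-2}$.

Every other level has Gibbs weight
\[
e^{-S_{\rm th}-\beta_{\rm eff}(E_n-\bar E)}\ge e^b/M,
\]
so there are at most $Me^{-b}$ of them. Those among them with $p_n<1/M$ have total population at most $e^{-b}$. This proves Eq.~\eqref{eq:Sth}.

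\subsection{Finite time windows}

Suppose that the spectrum is known exactly and $t\in[0,\tau]$. With $\sigma$ the energy spread, $\TV(P_t,P_{t'})\le\sigma|t-t'|$. Use the indicators of $\{P_{t'}>q\}$ for a grid of at most $1+\sigma\tau/\delta$ times $t'$, such that every $t$ lies within $\delta/\sigma$ of the grid. By Eq.~\eqref{eq:erm}, training then comes within
\[
\delta+\sqrt{\ln(1+\sigma\tau/\delta)/(8M)}
\]
of the Bayes accuracy at every such $t$. The limit $\tau\to\infty$ in situation (a) must thus be taken at fixed $M$. For the related problem of estimating $t$ itself, see Ref.~\cite{Tang}.

\section{Universal learning curve}

We use Stein's method for the exponential law~\cite{Stein}. Let $X$ be exponentially distributed with mean one, and define
\[
G(v,c)=\E(vX-c)_+ .
\]
Explicitly, $G=ve^{-c/v}$ for $c,v>0$, and $G=v-c$ for $c\le0$.

\begin{lemma}\label{lem:stein}
Let $Z=\sum_n\gamma_ne^{i\theta_n}$ and $v=\sum_n|\gamma_n|^2$. For all real $c$,
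\[
\big|\E(|Z|^2-c)_+-G(v,c)\big|\le\Big(\sum_n|\gamma_n|^4\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The left side vanishes if $c\le0$ or $v=0$. Otherwise rescale to $v=1$, and define $g$ on $[0,\infty)$ by
\[
y\,g(y)=\begin{cases}e^{-c}(1-e^y),&y\le c,\\ c-1+e^{-c}-y,&y\ge c.\end{cases}
\]
This function is continuously differentiable and solves
\begin{equation}
yg'(y)-(y-1)g(y)=(y-c)_+-e^{-c}.
\label{eq:stein}
\end{equation}
For $y\le c$ we have $-yg'=e^{-c}[e^y-(e^y-1)/y]$. For $y\ge c$ we have $-yg'=(c-1+e^{-c})/y$. Both lie in $[0,1]$.

Put $Y=|Z|^2$ and $Z_2=\sum_n\gamma_n^2e^{2i\theta_n}$. Differentiating with respect to the phases gives
\[
\nabla^2Y=-2(Y-1),\qquad|\nabla Y|^2=2Y-2{\rm Re}(\bar Z^2Z_2).
\]
Integration by parts on the torus gives $\E[g(Y)\nabla^2Y]=-\E[g'(Y)|\nabla Y|^2]$. With Eq.~\eqref{eq:stein} this becomes
\[
\E(Y-c)_+-e^{-c}=\E\big[g'(Y)\,{\rm Re}(\bar Z^2Z_2)\big].
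\]
Since $|Yg'(Y)|\le1$, the modulus of the right side is at most $\E|Z_2|\le(\sum_n|\gamma_n|^4)^{1/2}$.
\end{proof}

To prove Theorem~\ref{thm:curve}, take $I=I_M$ and $\gamma_n=\sqrt{p_n}\langle s|n\rangle$ for $n\in I$. Set
\[
v_s=\sum_{n\in I}|\gamma_n|^2,\qquad c_s=q(s)-\omega(s)+v_s .
\]
Then $P^I_\theta(s)-q(s)=|Z|^2-c_s$. Using $\TV(P,q)=\sum_s(P(s)-q(s))_+$ and Lemma~\ref{lem:stein}, we obtain the benchmark for an arbitrary reference:
\begin{equation}
\Big|\B(M)-\frac12-\frac12\sum_sG(v_s,c_s)\Big|\le\frac\eta2 .
\end{equation}
The function $G$ satisfies
\[
\frac{2v-c}e\le G(v,c)\le\frac ve+(v-c)_+ .
\]
The lower bound follows by restricting the average to $X>1$. The upper bound follows from $(vX-c)_+\le v(X-1)_++(v-c)_+$. Finally, $\sum_sv_s=\sum_sc_s=w(M)$ and $\sum_s(v_s-c_s)_+=\TV(\omega,q)$. This gives Eq.~\eqref{eq:curve}.\hfill$\square$

\section{Bose-Hubbard chain}

We treat the levels as branches of one analytic function of the couplings, as in Ref.~\cite{BW}, and show that analytic continuation permutes them in all possible ways.

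\subsection{Labeling the levels}

Write the potential as $W_c\cos(2\pi\beta j)+W_s\sin(2\pi\beta j)$, and allow $J$ and $\lambda=(U,W_c,W_s)$ to be complex. Then $\hat H=\hat D(\lambda)-J\hat T$, where $\hat D$ is diagonal in the Fock basis with entries $e_s(\lambda)$ linear in $\lambda$.

Let $\zeta=e^{2\pi i\beta}$. The forms $e_s$ are pairwise distinct, because $e_s=e_{s'}$ would imply $\sum_j(s_j-s_j')\zeta^j=0$. Consider the open set
\[
\Omega=\{(J,\lambda):|e_s-e_{s'}|>2|J|\|\hat T\|\text{ for all }s\ne s'\}.
\]
It is connected: one can shrink $J$ to zero, and the complement of finitely many complex hyperplanes is connected. On $\Omega$ exactly one eigenvalue $E_s$ lies within $|J|\|\hat T\|$ of each $e_s$, and it is holomorphic.

Continuing the eigenvalues along a path that starts and ends in $\Omega$ and avoids degeneracies permutes the labels $s$. These permutations form a group $\mathcal G$.

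\subsection{Each hop generates a permutation}

A hop on bond $j$ from occupations $(\mu,\nu)$ to $(\mu-1,\nu+1)$ changes the diagonal energy by
\[
\ell_{j,r}=rU+W_c\,{\rm Re}[\zeta^j(\zeta-1)]+W_s\,{\rm Im}[\zeta^j(\zeta-1)],
\]
where $r=\nu-\mu+1$. No two of these forms are proportional, since $\zeta\neq1$ and $\zeta^{j-j'}\ne\pm1$ for distinct bonds.

\begin{lemma}\label{lem:hop}
For every hop $(j,\mu,\nu)$, the group $\mathcal G$ contains the permutation $\pi_{j,\mu,\nu}$ that exchanges each configuration with $(s_j,s_{j+1})=(\mu,\nu)$ with its image under the hop, and fixes all others.
\end{lemma}

\begin{proof}
Choose $\lambda_0$ at which $\ell_{j,r}$ vanishes and no other hop form does. Choose $\lambda_1$ with $\ell_{j,r}(\lambda_1)=1$ and all $e_s(\lambda_1)$ distinct. For $\lambda=\lambda_0+Jx\lambda_1$,
\[
\hat H=\hat D(\lambda_0)+J[x\hat D(\lambda_1)-\hat T].
\]
We use degenerate perturbation theory~\cite{Kato}. As $J\to0$, the eigenvalues near an eigenvalue $e$ of $\hat D(\lambda_0)$ are $e+J\chi+o(J)$, uniformly for bounded $x$. Here $\chi$ runs over the eigenvalues of $x\hat D(\lambda_1)-\hat T$ compressed to the eigenspace of $e$.

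Only the hops on bond $j$ with the given $r$ survive this compression. They join configurations with $s_{j+1}-s_j=r-1$ to configurations with $s_{j+1}-s_j=r+1$, so they form disjoint pairs. An unpaired configuration gives $\chi=xe_s(\lambda_1)$. A pair $s,s'$ with initial occupations $(\mu',\nu')$ gives
\[
\chi=\frac x2[e_s(\lambda_1)+e_{s'}(\lambda_1)]\pm\frac12\sqrt{x^2+4\mu'(\nu'+1)} .
\]
Since $\mu'(\nu'+1)=\mu'(\mu'+r)$ increases strictly with $\mu'$, pairs with different occupations have different branch points.

Fix $x_0$ so large that $|x_0||e_s(\lambda_1)-e_{s'}(\lambda_1)|>2\|\hat T\|$ for all $s\ne s'$. For small $J$ the corresponding point lies in $\Omega$, and $E_s$ belongs to the value $\chi$ nearest to $x_0e_s(\lambda_1)$. The values $\chi$ are distinct at $x_0$, so they coincide at only finitely many $x$.

Take a path from $x_0$ that avoids these points, circles $2i\sqrt{\mu(\nu+1)}$ once on a small circle, and returns the same way. It permutes the values $\chi$ by $\pi_{j,\mu,\nu}$. They remain separated along this compact path. For small $J\neq0$ the exact eigenvalues therefore stay simple and undergo the same permutation.
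\end{proof}

\subsection{Absence of resonances}

Let $s^{(0)}=(N,0,\dots,0)$ and $s^{(1)}=(N-1,1,0,\dots,0)$. The permutation $\pi_{1,N,0}$ is the transposition of these two configurations, and every other $\pi_{j,\mu,\nu}$ fixes $s^{(0)}$.

By moving particles to the left, any $s\ne s^{(0)}$ can be brought to $s^{(1)}$ without passing through $s^{(0)}$. Some element of $\mathcal G$ thus fixes $s^{(0)}$ and maps $s^{(1)}$ to $s$. By conjugation, $\mathcal G$ contains the transposition of $s^{(0)}$ with every $s$. Hence $\mathcal G$ is the full symmetric group.

Let $m\ne0$ be an integer vector with $\sum_sm_s=0$, and pick $s,s'$ with $m_s\ne m_{s'}$. Suppose that $\sum_{s''}m_{s''}E_{s''}$ vanishes identically on $\Omega$. Continuing this identity along the transposition of $s$ and $s'$ and subtracting gives $(m_s-m_{s'})(E_s-E_{s'})=0$, which is false on $\Omega$.

The product
\[
\prod_\pi\ \sum_sm_{\pi(s)}E_s
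\]
over all permutations $\pi$ is therefore not identically zero on the connected set $\Omega$. It is symmetric in the eigenvalues, so it is a homogeneous polynomial in $(J,U,W_c,W_s)$, and its real zeros have measure zero. As in Ref.~\cite{Lee}, we conclude by taking the union over the countably many vectors $m$. These include the differences of two unit vectors, so degeneracies are excluded as well. Homogeneity and polar coordinates for $(W_c,W_s)$ give Theorem~\ref{thm:BH}.\hfill$\square$

\end{document}
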